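\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\title{Commensurated Subgroups and Connectivity at Infinity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
A subgroup is {\it commensurated} when it is commensurable with each of its conjugates. G. Conner and M. Mihalik proved that an infinite, finitely generated, commensurated subgroup $Q$ of infinite index forces a finitely generated group $G$ to be 1-ended and semistable at $\infty$. When both groups are finitely presented, and $Q$ has one end or $(G,Q)$ has one filtered end, they proved that $G$ is simply connected at $\infty$. We give a short, self-contained proof of their whole theorem. One family of homotopies, which slides a neighborhood of each coset off to infinity, gives 1-endedness and semistability together. Simple connectivity at $\infty$ follows from the same homotopies, by comparing a loop with a distant translate that runs through the same cosets.
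\end{abstract}

\section{Introduction}

The {\it commensurator} of a subgroup $Q$ of a group $G$ consists of those $g\in G$ for which $Q\cap gQg^{-1}$ is of finite index in $Q$ and in $gQg^{-1}$. When every element of $G$ has this property, $Q$ is called {\it commensurated}. Normal subgroups are the first examples. Others are $SL_n(\mathbb Z)$ in $SL_n(\mathbb Z[1/p])$, and $\langle a\rangle$ in the Baumslag-Solitar group $\langle a,t: t^{-1}a^mt=a^n\rangle$ with $mn\neq 0$. The geometry of commensurated subgroups is studied by G. Conner and M. Mihalik in \cite{CM1}.

Two conditions on a connected, locally finite CW-complex $X$ concern us. It is {\it semistable at $\infty$} when the proper homotopy class of a proper ray in $X$ depends only on the end to which the ray converges. It is {\it simply connected at $\infty$} when, given a compact set $C$, all loops outside some larger compact set contract in $X-C$. Both conditions pass to finitely presented groups by way of universal covers, and Mihalik \cite{M3} extended the first to finitely generated groups. R. Geoghegan's book \cite{G} develops the theory, and \cite{Man} surveys the known results.

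The early theorems concern an infinite normal subgroup $Q$ of infinite index in a finitely presented group $G$. Extending work of R. Lee and F. Raymond \cite{LR}, B. Jackson \cite{J} showed that $G$ is simply connected at $\infty$ if $Q$ is finitely presented and one of $Q$, $G/Q$ is 1-ended. Mihalik \cite{M1} showed that $G$ is semistable at $\infty$ as soon as $Q$ is finitely generated. Our purpose is to give a short proof of the following common generalization.

\begin{theorem}\label{Main}
{\bf (Main Theorem; G. Conner, M. Mihalik \cite{CM2})}
Let $G$ be a finitely generated group, and let $Q$ be an infinite, finitely generated, commensurated subgroup of infinite index.
\begin{enumerate}
\item The group $G$ is 1-ended and semistable at $\infty$.
\item Assume also that $G$ and $Q$ are finitely presented. If $Q$ is 1-ended, or if $(G,Q)$ has one filtered end, then $G$ is simply connected at $\infty$.
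\end{enumerate}
\end{theorem}

In \cite{CM2} this result is applied to ascending HNN extensions and to V. M. Lew's theorem on subnormal subgroups. Mihalik's later theorem on subcommensurated subgroups \cite{M4} takes it as the base case of an induction. We know of no earlier proof other than that of \cite{CM2}.

Much of our raw material comes from that proof: the graph of cosets, the idea of pushing a path from coset to coset along a ray of this graph, the plan of attaching a $Q$-ray to each vertex of a given ray and filling the resulting strips, the contraction of $Q$-loops in a distant coset, and, in the case of one filtered end, the step of first moving a loop off finitely many cosets. Lemma \ref{rays} is essentially Lemma 2 of \cite{M2}. Two changes account for the simplification.

First, we do not slide individual rays or loops lying in one coset. We slide the whole subgraph spanned by a coset {\it and its neighbors}, and we do so once (Proposition \ref{slide}). The boundary of each strip lies in such a subgraph, so the strip is filled in one step. This removes the approximate lifts of rays, the 2-complexes built on the graph of cosets, the successive comparisons of rays, and the separate proof of 1-endedness.

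Second, finitely many cosets always have an infinite common stabilizer. So a loop, together with a disk that it bounds, can be translated arbitrarily far away without changing the cosets that the loop visits. The loop and its translate are then joined by quadrilaterals, each lying in two adjacent cosets, and Proposition \ref{slide} fills these too (Lemma \ref{translate}). This replaces both inductive constructions of a distant loop in \cite{CM2}, along with their length estimates. Translating a loop by an element that commutes with its edge labels is a familiar device (see for instance \cite{M5}, \cite{M6}). Here no commutation is needed.

Beyond the definitions, we assume only K\"onig's lemma and the elementary facts about CW-complexes recalled in Section 3.

\section{Commensurable Preliminaries}

Throughout, $G$ and $Q$ are as in the first sentence of Theorem \ref{Main}. Fix a finite generating set $S$ for $G$ such that $S\cap Q$ generates $Q$. The Cayley graph $\Gamma$ has vertex set $G$ and one edge from $g$ to $gs$ for each $(g,s)\in G\times S$. Edge paths may cross edges in either direction. The left action of $G$ is free on vertices and on edges. The subgraph {\it spanned} by a set of vertices consists of those vertices and all edges between them.

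A {\it coset} always means a left coset of $Q$. Let $\Lambda$ be the simple graph whose vertices are the cosets, two distinct cosets being adjacent when an edge of $\Gamma$ joins them. With a coset $x$ we associate two subgraphs of $\Gamma$:
\begin{itemize}
\item $\Gamma_x$ is spanned by $x$. It is a copy of the Cayley graph of $Q$, so it is connected and infinite.
\item $Y_x$ is spanned by $x$ and all the cosets adjacent to $x$.
\end{itemize}
For $g\in G$ we have $g\Gamma_x=\Gamma_{gx}$ and $gY_x=Y_{gx}$. The hypothesis that $Q$ is commensurated is used only through the next lemma.

\begin{lemma}\label{comm}
\begin{enumerate}
\item Given finitely many cosets, there are infinitely many $g\in G$ that carry each of them to itself.
\item Each coset meets only finitely many $Q$-orbits of vertices of $\Gamma$.
\item The graph $\Lambda$ is connected, infinite and locally finite.
\end{enumerate}
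\end{lemma}

\begin{proof}
The stabilizer in $Q$ of the coset $gQ$ is $Q\cap gQg^{-1}$, which has finite index in the infinite group $Q$. A finite intersection of such subgroups is infinite, proving (1). Finite index also means that every double coset $QgQ$ is a finite union of cosets. Taking inverses, every double coset is a finite union of orbits $Qh$, proving (2). The cosets adjacent to $Q$ lie in the sets $QsQ$ with $s\in S^{\pm1}$, so there are finitely many. Since $G$ is transitive on cosets, $\Lambda$ is locally finite. It is connected because $\Gamma$ is, and infinite because $Q$ has infinite index.
\end{proof}

The following lemma will be used twice to push a graph into a subgraph.

\begin{lemma}\label{push}
Suppose $Z\subset Y$ are $Q$-invariant subgraphs of $\Gamma$, the graph $Z$ is non-empty and connected, and all but finitely many $Q$-orbits of edges of $Y$ lie in $Z$. Then there are edge paths $\tau_v$ in $\Gamma$ from each vertex $v$ of $Y$ to $Z$, and edge paths $e'$ in $Z$ for each edge $e$ of $Y$, such that the paths
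$$\lambda_e=(e,\ \tau_w,\ (e')^{-1},\ \tau_v^{-1})\qquad(e\hbox{ an edge of $Y$ from $v$ to $w$})$$
are loops of bounded length.
\end{lemma}

\begin{proof}
For the vertices and edges of $Z$, let $\tau_v$ be trivial and let $e'=e$. In each remaining $Q$-orbit of vertices, choose any $\tau_v$ for one vertex and translate it to the others. Then do the same for edges, letting $e'$ be any path in $Z$ from the end of $\tau_v$ to the end of $\tau_w$. These choices are consistent because $Q$ acts freely. The length of $\lambda_e$ is 2 for $e$ in $Z$, and it is constant on each of the finitely many other orbits.
\end{proof}

\section{Semistability Preliminaries}

A map is {\it proper} if compact sets have compact preimages. A {\it ray} in a locally finite CW-complex $X$ is a proper map $r:[0,\infty)\to X$. It is an {\it edge path ray} if it crosses one edge during each interval $[n-1,n]$. Two rays {\it converge to the same end} if, for every compact $C$, they eventually lie in the same path component of $X-C$. They are {\it properly homotopic} if they are the two sides of a proper map $[0,1]\times[0,\infty)\to X$, and in that case they converge to the same end. Recall that when $X$ is connected, it has as many ends as its 1-skeleton, and each ray is properly homotopic to an edge path ray at any prescribed vertex (see \cite{G}).

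A {\it relation} is a non-empty word in $S^{\pm1}$, not necessarily reduced, that represents $1\in G$. For a finite set $P$ of relations, form $\Gamma(P)$ from $\Gamma$ by attaching a 2-cell along the loop that reads $u$ from $v$, for every $u\in P$ and $v\in G$. This complex is locally finite, and $G$ permutes its cells freely. Hence only finitely many translates of one compact set meet another.

\begin{definition}
A 1-ended, finitely generated group $G$ is {\it semistable at $\infty$} if $\Gamma(P)$ is semistable at $\infty$ for some choice of finite sets $S$ and $P$ \cite{M3}. A finitely presented group $G$ is {\it simply connected at $\infty$} if $\Gamma(P)$ is simply connected at $\infty$ for some (equivalently, by \cite{LR}, every) finite presentation $\langle S:P\rangle$ of $G$.
\end{definition}

For a compact set $C\subset\Gamma(P)$, let $St(C)$ be the union of the closed cells that meet $C$. This is a finite subcomplex containing $C$, and {\it a closed cell with a point outside $St(C)$ misses $C$}. We write $St^n$ for the $n$-fold iterate of $St$. For a graph $\Theta$, we write $\Theta\setminus B$ for the subgraph spanned by the vertices not in $B$.

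\begin{lemma}\label{rays}
Suppose $\Theta$ is a countable, locally finite graph with no finite component. Then there is an edge path ray $r_v$ at each vertex $v$, such that any finite set of vertices contains $r_v(n)$ for only finitely many pairs $(v,n)$.
\end{lemma}

\begin{proof}
Exhaust the vertex set by finite sets $\emptyset=B_0\subset B_1\subset\cdots$. Let $k(v)$ be the largest $k$ for which $v$ lies in an infinite component of $\Theta\setminus B_k$. By K\"onig's lemma there is an injective edge path ray $r_v$ at $v$ that misses $B_{k(v)}$. Now fix $k$. Each finite component of $\Theta\setminus B_k$ contains one of the finitely many neighbors of $B_k$, so $k(v)\geq k$ for all but finitely many $v$. Thus only finitely many of the rays meet $B_k$, and each does so finitely often.
\end{proof}

\section{Proof of Semistability in the Main Theorem}

By parts (2) and (3) of Lemma \ref{comm}, the graph $Y_Q$ has finitely many $Q$-orbits of vertices, and hence of edges. So Lemma \ref{push} applies to $\Gamma_Q\subset Y_Q$. The resulting loops $\lambda_e$ are labeled by finitely many words. {\it Let $P$ be any finite set of relations containing these words, and let $X=\Gamma(P)$.}

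Each $\lambda_e$ bounds a 2-cell of $X$. We obtain a homotopy moving $Y_Q$ into $\Gamma_Q$ by sending $\{v\}\times[0,1]$ along $\tau_v$, sending $e\times\{1\}$ along $e'$, and sending $e\times[0,1]$ into that closed 2-cell. Translating by one representative of each coset $x$ gives homotopies
$$h_x:Y_x\times[0,1]\to X\quad\hbox{with}\quad h_x(y,0)=y\quad\hbox{and}\quad h_x(y,1)\in\Gamma_x,$$
such that

\medskip

\noindent$(\ast)$ each track $h_x(\{y\}\times[0,1])$ lies in one closed cell having a vertex in $x$.

\medskip

Running these homotopies one after another slides $Y_x$ off to infinity, with control that is uniform in $x$.

\begin{proposition}\label{slide}
There are maps $H_x:Y_x\times[0,\infty)\to X$, one for each coset $x$, with $H_x(y,0)=y$ and the following property. For each compact $C\subset X$ there are a finite subcomplex $D\supset C$ and an integer $N$ such that, for every $x$,
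\begin{enumerate}
\item $H_x^{-1}(C)\subset D\times[0,N]$, and
\item $H_x(Y_x\times\{N\})\subset\Gamma_z$ for some coset $z$ that misses $St(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{rays} to $\Lambda$, and let $x=x_1,x_2,\ldots$ be the consecutive vertices of the ray at $x$. Starting from $H_x(y,0)=y$, define
$$H_x(y,n-1+t)=h_{x_n}\bigl(H_x(y,n-1),t\bigr)\qquad(n\geq1,\ 0\leq t\leq1).$$
The recursion makes sense because $H_x(y,n)\in\Gamma_{x_n}\subset Y_{x_{n+1}}$.

Only finitely many cosets meet $St(C)$. By the choice of the rays, there is an $N\geq 1$, independent of $x$, such that $x_n$ misses $St(C)$ for all $n\geq N$. This gives (2), with $z=x_N$. By $(\ast)$, the track of a point $y$ during $[n-1,n]$ lies in one closed cell with a vertex in $x_n$. For $n\geq N$ this cell misses $C$. So if $H_x(y,t)\in C$, then $t\leq N$ and a chain of at most $N$ closed cells joins $y$ to $C$. This gives (1), with $D=St^N(C)$.
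\end{proof}

\begin{theorem}\label{ss}
Any two rays in $X$ are properly homotopic. Hence $G$ is 1-ended and semistable at $\infty$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{rays} to the disjoint union of the graphs $\Gamma_x$. This gives an edge path ray $q_v$ in $\Gamma_{vQ}$ at each $v\in G$, such that $(v,n)\mapsto q_v(n)$ is finite-to-one. Let $r$ be an edge path ray with consecutive vertices $1=v_0,v_1,\ldots$. It suffices to show that $r$ is properly homotopic to $q_1$. We construct a proper map $\Phi$ from the quadrant $[0,\infty)^2$ to $X$ that restricts to $r$ and $q_1$ on the two axes.

Let $T$ be the union of the horizontal axis and the vertical half-lines $\{i\}\times[0,\infty)$ for $i=0,1,2,\ldots$. Define $\Phi$ on $T$ by
$$\Phi(s,0)=r(s),\qquad \Phi(i,t)=q_{v_i}(t).$$
This map of graphs is finite-to-one on the vertices $(i,n)$, so it is proper.

Consider the strip $U_i=[i-1,i]\times[0,\infty)$. Its boundary $\partial U_i$ is a line in $T$. Since the cosets $v_{i-1}Q$ and $v_iQ$ are equal or adjacent, $\Phi$ maps this line into $Y_{v_iQ}$. The strip is homeomorphic to a closed half-plane, so we may identify $U_i$ with $\partial U_i\times[0,\infty)$, each $u\in\partial U_i$ corresponding to $(u,0)$. Extend $\Phi$ over $U_i$ by
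$$(u,t)\mapsto H_{v_iQ}(\Phi(u),t).$$

Given a compact set $C$, take $D$ and $N$ from Proposition \ref{slide}. The set $K=T\cap\Phi^{-1}(D)$ is compact, and
$$\Phi^{-1}(C)\cap U_i\subset(K\cap\partial U_i)\times[0,N].$$
The right side is compact, and it is empty for large $i$. So $\Phi$ is proper, and $(\theta,t)\mapsto\Phi((1-\theta)t,\theta t)$ is a proper homotopy from $r$ to $q_1$.
\end{proof}

\section{Simple Connectivity at $\infty$}

We recall filtered ends from Section 14.5 of \cite{G}. Let $p:\Gamma\to\bar\Gamma$ be the quotient by the left action of $Q$. It is a covering map onto a connected, infinite, locally finite graph. An edge path ray $r$ in $\Gamma$ is {\it filtered} if $p\circ r$ is proper. Two filtered rays determine the same {\it filtered end} of $(G,Q)$ if, for every finite set $B$ of vertices of $\bar\Gamma$, they eventually lie in the same component of $\Gamma\setminus p^{-1}(B)$.

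\begin{theorem}\label{sc}
Suppose $G$ and $Q$ are finitely presented. If $Q$ is 1-ended, or if $(G,Q)$ has one filtered end, then $G$ is simply connected at $\infty$.
\end{theorem}

\begin{proof}
Choose the set $P$ of Section 4 to include defining relations for $G$ on $S$ and for $Q$ on $S\cap Q$. Then $X$ is simply connected, and each $\Gamma_z$ is the 1-skeleton of a simply connected subcomplex $X_z$ of $X$. Fix a compact set $C\subset X$, and take $D$ and $N$ from Proposition \ref{slide}.

It is enough to find a finite subcomplex $E\supset C$ such that every {\it edge path} loop missing $E$ contracts in $X-C$. Indeed, the closed cells that meet a loop in $X-St(E)$ form a subcomplex missing $E$, and within this subcomplex the loop is homotopic to an edge path loop.

Call a vertex $v$ {\it good} if all but finitely many vertices of $vQ$ can be reached from $v$ by edge paths in $\Gamma_{vQ}$ that miss $D$. If a coset misses $D$, then all its vertices are good.

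\begin{lemma}\label{translate}
An edge path loop whose vertices are all good contracts in $X-C$.
\end{lemma}

\begin{proof}
First observe that, for any coset $x$, every loop in $Y_x-D$ contracts in $X-C$. Indeed, by Proposition \ref{slide}, $H_x$ moves it within $X-C$ to a loop in some $\Gamma_z$, where $z$ misses $St(C)$. The simply connected complex $X_z$ then misses $C$.

Now let $\alpha=(e_1,\ldots,e_m)$ be a loop with good consecutive vertices $v_0,\ldots,v_m=v_0$. Let $\Delta\subset X$ be the image of a disk bounded by $\alpha$. By Lemma \ref{comm}(1), infinitely many $g\in G$ satisfy $gv_i\in v_iQ$ for all $i$. All but finitely many of these $g$ have the following two properties:
\begin{itemize}
\item $g\Delta$ misses $D$;
\item for each $i$, there is an edge path $\beta_i$ in $\Gamma_{v_iQ}$ from $v_i$ to $gv_i$ that misses $D$.
\end{itemize}
Fix such a $g$ and such paths, with $\beta_m=\beta_0$. The loop
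$$(e_i,\ \beta_i,\ (ge_i)^{-1},\ \beta_{i-1}^{-1})$$
lies in $Y_{v_iQ}-D$, so it bounds a disk in $X-C$. These $m$ disks form a homotopy in $X-C$ from $\alpha$ to $g\alpha$. Finally, $g\alpha$ contracts in $g\Delta\subset X-C$.
\end{proof}

\noindent{\bf Case 1: $Q$ is 1-ended.} Only finitely many cosets $x$ meet $D$. For each of them, one component of $\Gamma_x\setminus D$ contains all but finitely many vertices of $x$, and the vertices of that component are good. So only finitely many vertices of $X$ fail to be good. By Lemma \ref{translate}, any finite subcomplex $E$ containing these vertices and $C$ is as required.

\medskip

\noindent{\bf Case 2: $(G,Q)$ has one filtered end.} By Lemma \ref{comm}(2), $p$ maps the union of the cosets meeting $D$ onto a finite set $B$. Every vertex outside $p^{-1}(B)$ is good. By Lemma \ref{rays}, all but finitely many vertices of $\bar\Gamma$ begin an edge path ray that misses $B$. Lifting, every vertex of $\Gamma$ outside finitely many $Q$-orbits begins a filtered ray that misses $p^{-1}(B)$. As there is one filtered end, all filtered rays missing $p^{-1}(B)$ lie in a single component $Z$ of $\Gamma\setminus p^{-1}(B)$. Since $Q$ permutes these rays, it preserves $Z$. Moreover $Z$ contains all but finitely many $Q$-orbits of vertices of $\Gamma$, and hence of edges.

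Apply Lemma \ref{push} to $Z\subset\Gamma$. The resulting loops $\lambda_e$ are labeled by finitely many words. For each of these words, fix a disk in $X$ bounded by the loop that reads it from $1$. Fill each $\lambda_e$ with the appropriate disk, translated by the initial vertex of $e$. There are only finitely many edges $e$ whose disks meet $C$. Let $E$ be a finite subcomplex containing these edges and $C$. If an edge path loop misses $E$, then the disks of its edges form a homotopy in $X-C$ from it to an edge path loop in $Z$. The vertices of $Z$ are good, so this loop contracts in $X-C$ by Lemma \ref{translate}.
\end{proof}

Theorems \ref{ss} and \ref{sc} together prove the Main Theorem.

\end{document}
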